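\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[margin=28mm]{geometry}
\DeclareMathOperator{\dist}{dist}
\newcommand{\NN}{\mathbb{N}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf A Coarse $A$-Path Theorem with Optimal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hickingbotham and Joret proved that if a graph has no $k$ pairwise anti-complete $A$-paths, then $54(k-1)$ balls of radius $1$ meet all its $A$-paths. We extend this theorem to every distance $d\geq 2$, with the best possible radius: if there are no $k$ $A$-paths pairwise at distance at least $d$, then $f(k)$ balls of radius $2d-3$ meet all $A$-paths. Radius $2d-4$ fails for every $d\geq 2$, even if the number of balls may depend on both $k$ and $d$. This determines the optimal radius in Geelen's Coarse Gallai Conjecture.

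For $d=2$, we also reduce the constant $54$ to $12$, and show that it cannot be reduced below $3$.
\end{abstract}

\section{Introduction}

For a set $A$ of vertices in a graph $G$, an \emph{$A$-path} is a path joining two distinct vertices of $A$. Gallai~\cite{Gallai} proved that if $G$ has no $k$ disjoint $A$-paths, then some $2k-2$ vertices meet every $A$-path. Coarse graph theory~\cite{GP} asks for versions of such theorems in which the packed objects are far apart and the hitting set is a union of few small balls. Menger's theorem has no such version in general~\cite{NSS}. For Gallai's theorem, Geelen (see~\cite{HJ}) and Distel, Giocanti, Hodor, Legrand-Duchesne, and Micek~\cite{DGHLM} conjectured the following.

\begin{conj}\label{Geelen}
There are functions $f,g$ such that for all $k,d\in\NN$, every graph $G$ with $A\subseteq V(G)$ has
\begin{enumerate}[(i)]
\item $k$ $A$-paths pairwise at distance at least $d$; or
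\item a set $Z$ of at most $f(k)$ vertices such that every $A$-path meets $N[Z,g(d)]$.
\end{enumerate}
\end{conj}

Here $N[Z,r]$ is the set of vertices at distance at most $r$ from $Z$, and $N[Z]:=N[Z,1]$. Sets at distance at least $2$ are \emph{anti-complete}.

Hickingbotham and Joret~\cite{HJ} settled the case $d=2$ with $54(k-1)$ balls of radius $1$, and noted that this radius is optimal. For general $d$, Distel et al.~\cite{DGHLM} obtained $4k-4$ balls of radius $256^kd$, and asked whether the radius can be independent of $k$ and linear in $d$. Liu~\cite{Liu} treated graphs that exclude a fixed minor.

We prove Conjecture~\ref{Geelen} with the smallest possible function $g$.

\begin{thm}\label{Main}
There is an absolute constant $C$ such that for all integers $k\geq1$ and $d\geq2$, every graph $G$ with $A\subseteq V(G)$ has
\begin{enumerate}[(i)]
\item $k$ $A$-paths pairwise at distance at least $d$; or
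\item a set $Z$ of at most $\min\{2^{Ck^2},\,Cd^2k^3\}$ vertices such that every $A$-path meets $N[Z,2d-3]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Lower}
For all integers $d\geq2$ and $m\geq1$, there is a finite graph $G$ with $A\subseteq V(G)$ such that no $d$ $A$-paths are pairwise at distance at least $d$, and yet $G-N[Z,2d-4]$ has an $A$-path for every set $Z$ of at most $m$ vertices.
\end{thm}

The case $d=1$ is Gallai's theorem. Hence Conjecture~\ref{Geelen} holds with a given non-negative function $g$ if and only if $g(d)\geq 2d-3$ for all $d\geq2$.

At $d=2$, the radius $2d-3$ is the radius $1$ of~\cite{HJ}. In that case we also improve the number of balls.

\begin{thm}\label{Induced}
For every $k\in\NN$, every graph $G$ with $A\subseteq V(G)$ has $k$ pairwise anti-complete $A$-paths, or a set $Z$ of at most $12(k-1)$ vertices such that every $A$-path meets $N[Z]$.
\end{thm}

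The constant $12$ cannot be reduced below $3$. In particular, Gallai's bound $2k-2$ fails at the optimal radius. To see this, let the vertices of $H$ be the $9$ points, $12$ lines and $4$ directions of the affine plane of order $3$. Join each line to its points and to its direction, and let $A$ be the set of directions.

Suppose $H$ has two anti-complete $A$-paths. We may take them to be induced. Their ends are the four directions, so each has the form direction--line--point--line--direction. The line through the two middle points then lies on one path and has a neighbour on the other, a contradiction. On the other hand, given vertices $z,z'$, some point $y$ lies outside $N[\{z,z'\}]$. Each of $N[z]$ and $N[z']$ meets only one of the four paths of length $2$ from $y$ to $A$, so two of these paths form an $A$-path avoiding $N[\{z,z'\}]$. Thus $k-1$ disjoint copies of $H$ require $3(k-1)$ balls.

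We do not determine the optimal number of balls. For $d=2$ the best constant lies between $3$ and $12$. For fixed $d\geq3$, we do not know whether $O(k)$ balls of radius $2d-3$ suffice.

\section{Notation}

Graphs are finite, $\NN:=\{1,2,\dots\}$, and $[n]:=\{1,\dots,n\}$. Unless stated otherwise, distances are measured in $G$. The distance to the empty set is infinite. We identify paths and walks with their vertex sets when convenient.

A \emph{rooted path} is a path ordered from one of its ends, the \emph{root}. We also allow the empty rooted path. A \emph{prefix} is a possibly empty initial segment. For $v\in Q$, the prefix $Q_{<v}$ consists of the vertices of $Q$ strictly before $v$. To \emph{shorten} a rooted path is to replace it by a proper prefix. Different members of a family of rooted paths may intersect.

\section{Proofs}

\subsection{Trimming paths}

The proofs in~\cite{HJ,DGHLM} grow a subcubic frame one branch at a time. In~\cite{DGHLM}, each new branch costs a constant factor in the separation between branches. We instead take many $A$-paths at once and use a stable matching to cut them back to well-separated prefixes.

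The next lemma is the graph case of a theorem of Aharoni and Fleiner~\cite{AF} on hypergraphs; see also Tan~\cite{Tan}. To allow parallel edges, add a private vertex to each edge and apply their theorem.

\begin{lem}[\cite{AF}]\label{Stable}
Let $H$ be a loopless multigraph with a linear order $\leq_v$ on the edges at each vertex $v$. Then there is $y\colon E(H)\to[0,1]$ such that $\sum_{e\ni v}y(e)\leq1$ for every vertex $v$, and every edge $e$ has an end $v$ with $\sum_{e'\leq_v e}y(e')=1$.
\end{lem}

A \emph{link} in a family $\mathcal Q$ of rooted paths consists of two different members $Q,Q'$ together with vertices $q\in Q$ and $q'\in Q'$, its \emph{ends}.

\begin{lem}\label{Trim}
Let $\mathcal Q$ be a finite family of rooted paths with a given set of links, and let $p\in\NN$. Then one can choose a prefix $Q^-$ of each $Q\in\mathcal Q$ so that no link has both $q\in Q^-$ and $q'\in (Q')^-$, and one of the following holds:
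\begin{enumerate}[(a)]
\item there are $p$ links, no two involving the same member, each of which satisfies $Q_{<q}\subseteq Q^-$ and $Q'_{<q'}\subseteq (Q')^-$; or
\item fewer than $4p$ members have $Q^-\neq Q$.
\end{enumerate}
\end{lem}

\begin{proof}
View the links as the edges of a multigraph on $\mathcal Q$. Order the links at $Q$ by the positions of their ends on $Q$, starting from the root and breaking ties arbitrarily. Let $y$ be given by Lemma~\ref{Stable}. Call $Q$ \emph{saturated} if its links have total weight $1$. In that case let $Q^-:=Q_{<v}$, where $v$ is the last end on $Q$ of a link of positive weight. Otherwise let $Q^-:=Q$.

Every link $e$ involves a saturated member $Q$ all of whose positive links are at most $e$ in the order at $Q$. So the end of $e$ on $Q$ is not in $Q^-$.

Take a maximal matching among the positive links. If it has at least $p$ links, then (a) holds. Otherwise fewer than $2p$ members meet all positive links. The total weight is then less than $2p$, so fewer than $4p$ members are saturated.
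\end{proof}

\subsection{The upper bound}

We work in rounds. Each round tries to create a large batch of $A$-paths, each made of long \emph{legs} and a short \emph{bridge}. Only one path of a batch will be used in the end, so its bridges may be close to each other. Its legs are spread out, so that a later bridge is close to only a few of them. If a round fails, then many new paths run into old legs, and we find the required $k$ paths among these.

Later paths avoid balls centred on every $(t+1)$-th vertex of each bridge. The case $t=0$ already gives the radius $2d-3$, and the reader may prefer to follow it first, since all the parameters in \eqref{Par} are then zero. Positive $t$ serves only to make the number of balls independent of $d$.

\begin{lem}\label{Tech}
Let $k,\rho\in\NN$, $n:=2k$ and $\Lambda:=n^24^{n+1}$. Let $t$ be an integer with $0\leq t\leq\rho/(4\Lambda^n)$. Put $m:=1$ if $t=0$ and $m:=n$ otherwise, and let
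\[
\lambda:=\lfloor 3\rho/(t+1)\rfloor+1,\qquad c:=20\cdot4^m,\qquad p:=n^2\lambda c.
\]
Then every graph $G$ with $A\subseteq V(G)$ has
\begin{enumerate}[(i)]
\item $k$ $A$-paths pairwise at distance greater than $\rho$; or
\item a set $Z$ of at most $(n+5\cdot4^m)(\lambda+2)p$ vertices such that every $A$-path meets $N[Z,2\rho-1]$.
\end{enumerate}
\end{lem}

Theorem~\ref{Main} follows with $\rho=d-1$. Indeed, the bound in (ii) is $O(16^mk^3\lambda^2)$. For $t=0$ this is $O(d^2k^3)$. For $t=\lfloor\rho/(4\Lambda^n)\rfloor$ we have $\lambda\leq12\Lambda^n+1$, so it is $2^{O(k^2)}$.

\begin{proof}[Proof of Lemma~\ref{Tech}]
Suppose both outcomes fail. Call two sets \emph{far} if their distance exceeds $\rho$. Put $\gamma_g:=\Lambda^{n+1-g}t$ for $g\in[n+1]$. For $g,h\in[n]$ and $\tau\in[n^2]$, put
\begin{equation}\label{Par}
w_g:=4^{n+1}\gamma_{g+1},\qquad \sigma_{g,h}:=4^h\gamma_{g+1},\qquad \beta_g(\tau):=(n^2-\tau)w_g.
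\end{equation}
Since $\gamma_g=n^2w_g$, these definitions give
\begin{align}
&t\leq\gamma_g\leq\rho/4,\qquad 2t\leq w_g,\qquad \beta_g(\tau)+w_g\leq\gamma_g,\label{E1}\\
&t+\sigma_{i,h}+\gamma_h\leq w_g\quad\text{for }g\leq i<h,\label{E2}\\
&\sigma_{i,h}\geq2\sigma_{i,h-1}+t+\gamma_h\quad\text{for }i<h.\label{E3}
\end{align}
In particular, $\beta_g(\tau)\leq\rho/4$, and $t+\sigma_{i,h}\leq\rho/4$ for $i<h$.

Every \emph{bridge} below is empty or is a walk of length at most $3\rho$. Its \emph{net} consists of every $(t+1)$-th vertex, starting with the first. The net has at most $\lambda$ vertices, and every vertex of the bridge is within distance $t$ of it.

For $h=1,\dots,n$, round $h$ creates $p$ $A$-paths of \emph{level} $h$. Each comes with a bridge and with one or two \emph{legs} of its own, and is contained in their union when it is created. A leg is a rooted path that is empty or has its root in $A$. Legs may be shortened in later rounds. Let $U_h$ be the union of the bridges of the paths of level $h$. A vertex $x$ is \emph{$h$-clear} if
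\[
\dist(x,U_i)>\rho+\sigma_{i,h}\quad\text{for all }i<h.
\]
We maintain the following properties, which are preserved when legs are shortened:
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} legs of level $h$ are at distance at least $2\rho-t$ from $U_i$ for all $i<h$;
\item\label{L2} each $h$-clear vertex is within distance $\rho+\gamma_h$ of at most one leg of level $h$;
\item\label{L3} legs of levels $g<h$ are at distance greater than $\rho+\beta_g(hn)$; and
\item\label{L4} $\dist(U_h,U_i)>\rho+\sigma_{i,h-1}$ for all $i<h$.
\end{enumerate}
By \ref{L1}, the vertices of a leg of level $h$ are $h$-clear. So any two legs are far, by \ref{L2} and \ref{L3}.

We now describe round $s$. It has $m$ phases. Phase $b\in[m]$ has \emph{time} $\tau:=(s-1)n+b$, and collects $r_b:=15p\cdot4^{m-b}$ \emph{records}. Note that $\sum_b r_b\leq5\cdot4^mp$. Each record has a \emph{start} in $A$, a rooted path called its \emph{stem}, and a bridge. The records are collected by a proposal procedure in the spirit of Gale and Shapley~\cite{GS} and Pym~\cite{Pym}: repeat the following steps until the phase holds $r_b$ records.

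\begin{enumerate}[1.]
\item Let $W$ consist of the roots of the non-empty legs, the nets of the bridges of levels less than $s$, and the starts and bridge nets of all records currently held in round $s$. Since (ii) fails, $G-N[W,2\rho-1]$ has an $A$-path $P$. Root it at one end, which is the start of a new record.
\item Suppose that, for every $g<s$, no vertex of $P$ is within distance $\rho+\beta_g(\tau)$ of a current leg of level $g$. Then the record is \emph{free}. Its stem is $P$ and its bridge is empty.
\item Otherwise let $q$ be the first vertex of $P$ such that $\dist(q,u)\leq\rho+\beta_g(\tau)$ for some vertex $u$ of a current leg $L$, where $g$ is the level of $L$. The record is \emph{attached} to $L$ with \emph{anchor} $u$. Its stem is $P_{<q}$, and its bridge is a shortest path from $q$ to $u$.

If $c+1$ records of this phase are now attached to $L$, discard one whose anchor is last on $L$. Then, if exactly $c$ are attached to $L$, replace $L$ by its part strictly before the last of their anchors.
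\end{enumerate}

Once $c$ records of the phase are attached to $L$, any new anchor on $L$ is strictly earlier than the one it replaces. So each repetition either increases the number of records, or preserves it and decreases the sum of the positions of the anchors. Hence the phase terminates, and it shortens at most $r_b/c$ legs.

Consider the records held after all $m$ phases. Their starts are distinct. Define a link between two stems, with ends $q$ and $q'$, whenever some $s$-clear vertex is within distance $\rho+\gamma_s$ of both $q$ and $q'$. Apply Lemma~\ref{Trim}, and call a record \emph{untrimmed} if its stem $Q$ has $Q^-=Q$.

\begin{claim}\label{Extend}
If outcome (a) of Lemma~\ref{Trim} holds, or if $p$ free records are untrimmed, then we can create level $s$ so that \ref{L1}--\ref{L4} hold.
\end{claim}

\begin{proof}
In the second case, take the stems of these $p$ records. Each is an $A$-path, which serves as its own single leg and has an empty bridge.

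In the first case, consider each of the $p$ links, with ends $q\in Q$ and $q'\in Q'$, and let $x$ be an $s$-clear vertex that witnesses it. Take $Q_{<q}$ and $Q'_{<q'}$ as legs. As the bridge, take a shortest path from $q$ to $x$ followed by a shortest path from $x$ to $q'$. Their union contains an $A$-path between the two starts.

In both cases \ref{L1} follows from Step 1, and \ref{L2} from Lemma~\ref{Trim}. Property \ref{L3} follows from Steps 2 and 3, since all times in round $s$ are at most $sn$. For \ref{L4}, let $i<s$ and let $v$ lie on a new bridge, say between $q$ and $x$. By \eqref{E3},
\begin{align*}
2\dist(v,U_i)&\geq\dist(q,U_i)+\dist(x,U_i)-\dist(q,x)\\
&>(2\rho-t)+(\rho+\sigma_{i,s})-(\rho+\gamma_s)\geq2\rho+2\sigma_{i,s-1}.\qedhere
\end{align*}
\end{proof}

To show that Claim~\ref{Extend} always applies, we first prove that the bridge of an attached record is clear except near its anchor.

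\begin{claim}\label{Clear}
Consider a record of time $\tau$ in round $s$, with anchor $u$ on a leg of level $g$. Let $x$ lie on its bridge, and let $h\leq s$. If $x$ is not $h$-clear, then $g<h$ and
\[
\dist(x,u)\leq\beta_g(\tau)+w_g-\gamma_h.
\]
\end{claim}

\begin{proof}
Choose $i<h$ with $\dist(x,U_i)\leq\rho+\sigma_{i,h}$. The first vertex $q$ of the bridge satisfies $\dist(q,U_i)\geq2\rho-t$. If $i<g$, then so does $u$, by \ref{L1}. As the bridge has length at most $5\rho/4$, this would give
\[
\dist(x,U_i)\geq2\rho-t-5\rho/8>\rho+\sigma_{i,h}.
\]
Thus $g\leq i<h$. Moreover $\dist(q,x)\geq\rho-t-\sigma_{i,h}$, so $\dist(x,u)\leq\beta_g(\tau)+t+\sigma_{i,h}$. Now apply \eqref{E2}.
\end{proof}

\begin{claim}\label{Always}
The hypothesis of Claim~\ref{Extend} holds.
\end{claim}

\begin{proof}
Suppose not. Call a record \emph{good} if it is attached and untrimmed, and no later phase shortened its leg. Fewer than $5p$ records are free or trimmed. A phase $b'>b$ shortens at most $r_{b'}/c$ legs, which together carry at most $r_{b'}$ records of phase $b$. Since $\sum_{b'>b}r_{b'}\leq r_b/3$, each phase $b$ has at least $2r_b/3-5p\geq5p$ good records.

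For a good record, the union of its stem, its bridge and its current leg contains an $A$-path. Indeed, all vertices preceding the anchor are still on the leg, and the start differs from the root of the leg by Step 1.

For a leg $L$, let $L^\circ$ be that leg as it stood at the beginning of round $s$. Let $E,E'$ be good records, where $E'$ has stem $Q'$ and is attached to a leg $L'$ of level $g'$. Say that $E$ \emph{obstructs} $E'$ if some vertex $x$ in the net of the bridge of $E$ satisfies one of the following:
\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} $\dist(x,(L')^\circ)\leq\rho+\gamma_{g'}$; or
\item\label{O2} $x$ is $s$-clear and $\dist(x,Q')\leq\rho+\gamma_s$.
\end{enumerate}

Fix $E$, with time $\tau$ and anchor $u$ on a leg of level $g$, and fix $x$ in its net. For each $h<s$, at most one leg $L$ of level $h$ has $\dist(x,L^\circ)\leq\rho+\gamma_h$. If $x$ is $h$-clear, this is \ref{L2}. Otherwise Claim~\ref{Clear} gives $g<h$, and any such leg would satisfy
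\[
\dist(u,L^\circ)\leq\rho+\beta_g(\tau)+w_g\leq\rho+\beta_g(hn),
\]
contrary to \ref{L3}. Also, $x$ satisfies \ref{O2} for at most one good record $E'$, since no link joins two untrimmed stems. Hence $E$ obstructs at most $\lambda((s-1)c+1)\leq\lambda nc$ good records in each phase.

Choose $n$ good records independently and uniformly at random: one from each phase if $t>0$, and all from the single phase if $t=0$. The expected number of ordered pairs of distinct choices in which the first obstructs the second is at most $n^2\cdot\lambda nc/(5p)=n/5\leq k$. Fix an outcome with at most $k$ such pairs, and delete one choice from each pair. At least $k$ choices remain, and none obstructs another. By \ref{O1}, they are attached to distinct legs, and in particular they are distinct records.

Let $E,E'$ be two of them, with $E$ made before $E'$. Write $Q,K,L,\tau$ for the stem, bridge, current leg and time of $E$, and use primes for $E'$. Let $K'$ run from $q'$ to the anchor $u'$, and let $g'$ be the level of $L'$. We check that $Q\cup K\cup L$ and $Q'\cup K'\cup L'$ are far.
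\begin{itemize}
\item Distinct legs are far, and stems are far from current legs by Steps 2 and 3. The stems $Q,Q'$ are far, since their vertices are $s$-clear and no link joins them.
\item The pairs $K,L'$ and $K',L$ are far, since \ref{O1} fails in both directions.
\item Step 1 for $E'$ gives $\dist(K,Q'\cup\{q'\})\geq2\rho-t$. So $K$ and $Q'$ are far.
\item Suppose $x\in K'$ is within distance $\rho$ of $K$. Then $\dist(q',x)\geq\rho-t$, and so $\dist(x,u')\leq\beta_{g'}(\tau')+t$. Some vertex in the net of $K$ is therefore within distance $\rho+\beta_{g'}(\tau')+2t\leq\rho+\gamma_{g'}$ of $u'\in(L')^\circ$. This gives \ref{O1}, a contradiction.
\item Suppose $K'$ and $Q$ are not far. Then some $x$ in the net of $K'$ has $\dist(x,Q)\leq\rho+\gamma_s$. Since \ref{O2} fails, $x$ is not $s$-clear. By Claim~\ref{Clear},
\[
\dist(Q,u')\leq\rho+\beta_{g'}(\tau')+w_{g'}\leq\rho+\beta_{g'}(\tau),
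\]
where the last inequality holds because $\tau<\tau'$ or $t=0$. But $u'$ was still on its leg when $E$ was made, so this contradicts the choice of $Q$ in Step 3.
\end{itemize}
Thus outcome (i) holds, a contradiction.
\end{proof}

By Claims~\ref{Extend} and~\ref{Always}, all $n$ rounds can be completed. Altogether they shorten at most $n\cdot5\cdot4^mp/c=np/4$ legs. Call a path \emph{intact} if none of its legs was shortened after it was created. At least $n/2=k$ levels have at least $p/2$ intact paths. We choose one intact path from each of $k$ such levels, in decreasing order of level.

Consider the choice at level $h$. By \ref{L4}, every vertex on a bridge already chosen is $h$-clear. Applying \ref{L2} to the nets, at most $k\lambda<p/2$ legs of level $h$ are within distance $\rho$ of these bridges. So some intact path of level $h$ has its legs far from all of them. By \ref{L1}, \ref{L3} and \ref{L4}, this path is far from every path already chosen. We obtain outcome (i), a contradiction.
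\end{proof}

\subsection{The lower bound}

Our construction is indexed by the following digraphs of Anbalagan, Huang, Lovett, Norin, Vetta, and Wu.

\begin{lem}[{\cite[Theorem~4.4]{AHLNVW}}]\label{Digraph}
For all $\rho,r\in\NN$, there is a finite digraph with no directed cycle of length at most $\rho$ (so no loop) in which every set of at most $r$ vertices has a common in-neighbour.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Put $\rho:=d-1$, and let $D$ be given by Lemma~\ref{Digraph} with $r=3m$. Build $G$ from the following paths, which are disjoint except where stated.
\begin{itemize}
\item For each $j\in V(D)$, take a \emph{spine} $x_j^0x_j^1\dots x_j^{\rho-1}$ and a long \emph{strand} $S_j$ through $x_j^0$. The vertex $x_j^0$ divides $S_j$ into two halves. Let $A$ be the set of ends of the strands.
\item For all $\ell\in[\rho-1]$ and $i,j\in V(D)$ such that $D$ has a directed walk of length $\ell$ from $j$ to $i$, choose a new \emph{port} of \emph{height} $\ell$ on each half of $S_i$. Join each of the two ports to $x_j^\ell$ by a \emph{cable} of length $\rho-1$.
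\item For distinct $i,j\in V(D)$ and $0\leq\ell\leq\rho-1$, join $x_i^\ell$ to $x_j^\ell$ by a \emph{rung} of length $\rho$ if $\ell=\rho-1$ or $D$ has no arc between $i$ and $j$.
\end{itemize}
Place the ports so that their heights are non-increasing from each end of $S_i$ towards $x_i^0$. Also ensure that the ports, the ends and $x_i^0$ are pairwise at distance at least $2\rho$ along $S_i$.

\begin{claim}
Among any $d$ $A$-paths, two are at distance at most $\rho$.
\end{claim}

\begin{proof}
Follow an $A$-path $P$ from one end, say on $S_i$, until it first enters a cable or reaches $x_i^0$. In the first case it continues along the cable to some $x_j^\ell$. In the second case put $j:=i$ and $\ell:=0$. Either way, $D$ has a directed walk of length $\ell$ from $j$ to $i$. Moreover, $P$ contains $x_j^\ell$ and every port of height greater than $\ell$ on one half of $S_i$.

Among $d=\rho+1$ paths, two paths $P,P'$ give the same value of $\ell$. Let their indices be $i,j$ and $i',j'$. We are done if $j=j'$ or a rung joins $x_j^\ell$ to $x_{j'}^\ell$. Otherwise $\ell<\rho-1$, and by symmetry we may assume that $j'\to j$ is an arc. Then $D$ has a directed walk of length $\ell+1$ from $j'$ to $i$. So $P$ contains a port whose cable ends at $x_{j'}^{\ell+1}$. This port is within distance $\rho$ of $x_{j'}^\ell\in P'$.
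\end{proof}

\begin{claim}
If $|Z|\leq m$, then some strand avoids $N[Z,2\rho-2]$.
\end{claim}

\begin{proof}
Call the spine vertices and the ports \emph{nodes}. The \emph{owner} of $x_j^\ell$, and of every port whose cable ends there, is $j$. The nodes cut $G$ into \emph{threads}: spine edges, cables, rungs, and segments of strands.

For each $z\in Z$, mark the owner of $z$ if $z$ is a node. Otherwise mark the owners of the nodes at the ends of its thread. If $z\in S_i$, also mark $i$. At most $3m$ vertices of $D$ are marked, so they have a common in-neighbour $v$. Since $v$ is not marked, $Z\cap S_v=\varnothing$.

Suppose a shortest path from $Z$ to $S_v$ has length at most $2\rho-2$. Its last vertex $y$ is $x_v^0$ or a port. Let $Y$ be its subpath from its first node to $y$. Let $j$ be the owner of that first node, and let $b$ be the owner of $y$. Then $j$ is marked, so $v\to j$. There is also a directed walk of length at most $\rho-1$ from $b$ to $v$. As $D$ has no directed cycle of length at most $\rho$, we have $b\neq j$.

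Now $Y$ is a union of threads, and is too short to contain a strand segment or two rungs. Spine edges and cables join nodes with the same owner. So $Y$ contains exactly one rung, which joins the spines of $j$ and $b$, and it has at most $\rho-2$ other edges. Hence $Y$ contains no cable, which forces $y=x_v^0$ and $b=v$. Since $v\to j$, the rung ends at $x_v^{\rho-1}$. But then $Y$ also contains all $\rho-1$ edges of the spine of $v$, a contradiction.
\end{proof}

Every strand is an $A$-path and $2\rho-2=2d-4$, so the theorem follows.
\end{proof}

\subsection{The induced case}

For $d=2$ we follow Hickingbotham and Joret~\cite{HJ}, who grow a frame in the sense of Simonovits~\cite{Sim} by adding shortest paths. The saving comes from protecting only six vertices for each new branch. As in~\cite{HJ}, the paths are extracted with a lemma of Bruhn, Heinlein, and Joos.

\begin{lem}[\cite{BHJ}]\label{Leaves}
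A subcubic tree with $p\geq2$ leaves has $\lfloor p/2\rfloor$ disjoint paths, each joining two distinct leaves.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{Induced}]
We use induction on $k$. We may assume that $G$ has an $A$-path and that $k\geq2$. We construct paths $L_1,L_2,\dots$ and sets $Z_1\subseteq Z_2\subseteq\cdots$, and write $F_i:=V(L_1)\cup\dots\cup V(L_i)$. The set $Z_i$ will contain $A\cap F_i$, both ends of $L_i$, and, if $i\geq2$, the penultimate vertex of $L_i$ when it exists.

Let $L_1$ be a shortest $A$-path, and let $Z_1$ consist of its ends. For $i\geq2$, let $L_i$ be a shortest path in $G-N[Z_{i-1}]$ from $A$ to $N[F_{i-1}]$, and stop if there is none. Let its first and last vertices be $a_i$ and $w_i$, which may coincide. By minimality, $L_i$ is induced, meets $A$ only in $a_i$, and meets $N[F_{i-1}]$ only in $w_i$. Since $a_i\notin F_{i-1}$, it is disjoint from $F_{i-1}$. To define $Z_i$, we use the following claim with $j=i-1$.

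\begin{claim}\label{Local}
If $x\notin F_j\cup N[Z_j]$, then the neighbours of $x$ in $F_j$ lie on a single path $L_h$ and are pairwise at distance at most $2$ along it.
\end{claim}

\begin{proof}
Let $h\leq j$ be largest such that $x$ has a neighbour on $L_h$. Two neighbours at distance at least $3$ along $L_h$ would give a shorter choice for $L_h$ through $x$. If $h\geq2$, then $x$ is adjacent to neither of the last two vertices of $L_h$. So a neighbour of $x$ in $F_{h-1}$ would give a shorter choice for $L_h$ ending at $x$.
\end{proof}

Thus the neighbours of $w_i$ in $F_{i-1}$ lie on one path $L_h$, and none of them is in $Z_{i-1}$. If two of them are at distance $2$ along $L_h$, let $c_i$ be the vertex between them. Otherwise let $c_i$ be any one of them. Then $c_i$ is an internal vertex of $L_h$. Let $c_i^-,c_i^+$ be its neighbours on $L_h$, so that all neighbours of $w_i$ in $F_{i-1}$ lie in $\{c_i^-,c_i,c_i^+\}$. Obtain $Z_i$ from $Z_{i-1}$ by adding these three vertices, $a_i$, $w_i$, and the penultimate vertex of $L_i$ if it exists.

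Either $c_i\notin Z_{i-1}$, or both $c_i^-,c_i^+\notin Z_{i-1}$. Hence no earlier $c_j$ lies in $\{c_i^-,c_i,c_i^+\}$.

Suppose the process ends with $L_{p-1}$, and put $F:=F_{p-1}$ and $Z:=Z_{p-1}$. Then
\[
|Z|\leq2+6(p-2)\leq12\lfloor p/2\rfloor.
\]
Let $T$ be the union of the paths $L_i$ and the edges $w_ic_i$, whether or not these are edges of $G$. Then $T$ is a subcubic tree with $p$ leaves, all in $A$. Its vertices of degree $3$ are the $c_i$, and no two of them are adjacent in $T$. Every edge of $G[F]$ is an edge of $T$ or has the form $w_ic_i^{\pm}$.

Take $\lfloor p/2\rfloor$ paths in $T$ as in Lemma~\ref{Leaves}. If one of them contains a vertex of degree at most $2$ in $T$, then it contains all neighbours of that vertex in $T$. So no edge of $T$ joins two of the paths. No edge $w_ic_i^{\pm}$ does either, since both paths would then contain $c_i$. Hence their vertex sets are pairwise anti-complete in $G$. Each of these sets is connected in $G$: a path that uses $w_ic_i\notin E(G)$ also contains $c_i^-$ or $c_i^+$, and in that case both are adjacent to $w_i$. Therefore $G[F]$ has $\lfloor p/2\rfloor$ pairwise anti-complete $A$-paths.

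We may now assume that $k':=k-\lfloor p/2\rfloor\geq1$. Let $G'$ be the union of the components of $G-N[Z]$ that meet $A$. Since the process stopped, $G'$ is anti-complete to $F$. Apply induction to $G'$ and $k'<k$. If $G'$ has $k'$ pairwise anti-complete $A$-paths, then $G$ has $k$. Otherwise there is a set $Z'$ of at most $12(k'-1)$ vertices such that $N[Z']$ meets every $A$-path of $G'$. Then $N[Z\cup Z']$ meets every $A$-path of $G$, and $|Z\cup Z'|\leq12(k-1)$.
\end{proof}

\end{document}
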